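\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tate}{{\operatorname{tate}}}
\newcommand{\tp}{{}^{\mathrm{t}}}

\newtheorem{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Ex}{Examples}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Invertible motives over a finite field]{Rational equivalence,
numerical equivalence and invertible motives over a finite field}
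\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of B.~Kahn's theorem: rational and numerical
equivalence agree on a smooth projective variety of abelian type over a
finite field which satisfies the Tate conjecture. It uses neither
finite-dimensional motives, nor a nilpotence theorem, nor the
semisimplicity of numerical motives. We deduce directly from the theorem of
the cube and Tate's theorem on endomorphisms that the Chow motive of such a
variety, with coefficients in $\bar\Q_l$, is a sum of invertible motives.
Kahn's theorem is then read off from the eigenvalues of Frobenius.
\end{abstract}
\maketitle

\section*{Introduction}

Let $k$ be a field with $q$ elements, $G=\Gal(\bar k/k)$, and $l$ a prime
not dividing $q$. For a smooth projective $k$-variety $X$, Tate's conjecture
predicts that the cycle class maps
\begin{equation}\label{cl}\tag{$*$}
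CH^n(X)\otimes\Q_l\to H^{2n}(\bar X,\Q_l(n))^G
\end{equation}
are onto, and Beilinson's conjecture that no nonzero element of
$CH^n(X)\otimes\Q$ is numerically trivial. Soul\'e \cite{soule} obtained the
first substantial cases by letting Frobenius act on the motive of $X$. Kahn
\cite{kahn} then showed that the first conjecture implies the second, one
variety at a time, in the following class. Write $\sA$ for the category of
Chow motives over $k$ with rational coefficients.

\begin{Defn}[\cite{kahn}]
a) A motive is \emph{of abelian type} if it lies in the smallest full
subcategory of $\sA$ which contains the Artin motives and the motives of
abelian varieties, and is closed under finite sums, direct summands, tensor
products and duals.\\
b) $B(k)$ is the class of smooth projective $k$-varieties whose motive is of
abelian type, and $B_\tate(k)$ is the class of those $X\in B(k)$ for which
\eqref{cl} is onto for every $n$.
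\end{Defn}

\begin{Ex}
a) Products of elliptic curves belong to $B_\tate(k)$ (Spie\ss\
\cite{spiess}).\\
b) By Milne's work, the recent preprint \cite{oa} on the Hodge conjecture
for CM abelian varieties implies that every abelian variety over $k$ belongs
to $B_\tate(k)$; see \cite[th.~3.1]{milne26}. Neither example is used below.
\end{Ex}

\begin{Thm}[Kahn {\cite[Th\'eor\`eme 1]{kahn}}; cf.\ th.~\ref{main}]\label{T1}
If $X\in B_\tate(k)$, rational and numerical equivalence coincide for cycles
on $X$ with rational coefficients, in every codimension.
\end{Thm}

Our purpose is to simplify the proof. The argument of \cite{kahn} decomposes
the motive of $X$ modulo numerical equivalence, using Jannsen's
semisimplicity theorem \cite{jannsen}, and lifts the result to rational
equivalence. The lifting requires the finite-dimensionality of motives of
abelian type and a nilpotence theorem, due to Kimura \cite{kimura} and
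refined by Andr\'e and Kahn \cite{ak}. Jannsen's later variant
\cite{jannsen2} also starts from nilpotence, which for varieties of abelian
type is again supplied by Kimura's theory. We work modulo rational
equivalence throughout, so there is nothing to lift. The main step is a
direct proof of the following statement.

\begin{Thm}[cf.\ th.~\ref{split}]\label{T2}
With coefficients in $\bar\Q_l$, every Chow motive of abelian type over $k$
is a finite direct sum of invertible motives.
\end{Thm}

The idea is as follows. If $A$ is an abelian variety of dimension $g$, the
graph of an endomorphism $t$ depends polynomially on $t$. By Tate's theorem,
$\End(A)\otimes\bar\Q_l$ contains the algebra $\bar\Q_l^{\,2g}$, and on this
algebra the coefficients of the polynomial are projectors. They cut $h(A)$
into pieces $h_I$, indexed by the subsets $I$ of $\{1,\dots,2g\}$. An
identity between $2\times2$ matrices then shows that the tensor product of
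two complementary pieces is a power of the Lefschetz motive.

Besides the formalism of Chow motives and textbook facts on abelian
varieties, we use two results, both purely cohomological: Tate's theorem on
endomorphisms (th.~\ref{tate}) and the Riemann hypothesis over $k$. Tate's
theorem is the one input that Kahn's proof of Theorem~\ref{T1} does not need,
although it underlies \cite{soule} and \cite{spiess}. We use no Schur
functors, no Fourier transform and no previously known decomposition of
$h(A)$. In return, our method is confined to motives of abelian type,
whereas that of \cite{kahn} also applies to other finite-dimensional motives.

The paper is arranged as follows. Section~\ref{s1} treats the motive of an
abelian variety. Theorems~\ref{T2} and \ref{T1} are proved in
Section~\ref{s2}. Section~\ref{s3} records what the proof gives for the map
\eqref{cl} and for the zeta function.

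Several ideas below come from earlier work. The use of Frobenius in
Section~\ref{s2} is that of Soul\'e \cite{soule}, Geisser \cite{geisser} and
Kahn. The cohomology of $A$ was split into lines by complex multiplication
in Clozel's work \cite{clozel}. The closest work to ours is that of Ancona
\cite{ancona1,ancona2}, who splits the Chow motive in the same way. He
obtains the pieces from the theorems of Deninger--Murre \cite{dm} and
K\"unnemann \cite{kunnemann}, and their invertibility from Kimura's theory.
Thus Theorem~\ref{T2} is known as a statement. What is new, as far as we
know, is the proof of Proposition~\ref{key}, which makes these tools
unnecessary.

\section{The motive of an abelian variety}\label{s1}

Put $K=\bar\Q_l$. Let $\sA_K$ be the category of Chow motives over $k$ with
coefficients in $K$, and $L$ the Lefschetz motive (see \cite[ch.~4]{andre}).
Our functor $X\mapsto h(X)$ is contravariant. For $X$ of pure dimension $d$,
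\[
\Hom(L^n,h(X))=CH^n(X)\otimes K,\qquad
\Hom(h(X),L^n)=CH^{d-n}(X)\otimes K,
\]
and composition into $\End(L^n)=K$ is the intersection number. We write $H$
for the realization functor, so that $H(h(X))=H^*(\bar X,K)$, and we
trivialize Tate twists over $\bar k$. Every motive $M$ has a Frobenius
endomorphism $F_M$. These endomorphisms commute with all morphisms of
$\sA_K$, and $F_{L^n}=q^n$ \cite[\S1]{soule}. We write $F$ for their action
on cohomology.

\begin{rem}\label{inv}
A motive $P$ is \emph{invertible} if $P\otimes P'\simeq\un$ for some $P'$.
Then $\dim H(P)=1$, and $\End(P)=K$ because $-\otimes P$ is an equivalence.
In particular, a nonzero motive whose identity factors through $P$ is
isomorphic to $P$.
\end{rem}

We recall:

\begin{thm}[Weil, Tate \cite{tate}]\label{tate}
For an abelian variety $A$ over $k$, the action of $F$ on $H^1(\bar A,\Q_l)$
is semisimple, and $f\mapsto H^1(f)$ maps $\End(A)\otimes\Q_l$ bijectively
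onto the commutant of $F$.
\end{thm}

Call a map from a lattice to a $K$-vector space $W$ \emph{polynomial} if, in
a basis of the lattice, it is given by a polynomial with coefficients in
$W$. This polynomial is unique, since a polynomial vanishing on $\Z^r$ is
zero.

\begin{lemma}\label{poly}
For abelian varieties $A,B$ over $k$, the map $f\mapsto f^*$ from the
lattice $\Hom(A,B)$ to $\Hom(h(B),h(A))$ is polynomial.
\end{lemma}

\begin{proof}
Any two points of $B(\bar k)$ lie on an irreducible curve
\cite[\S6]{mumford}, and the $\bar k$-points of the Jacobian of its
normalization are torsion, as $k$ is finite. Since extension to $\bar k$ is
injective on Chow groups tensored with $\Q$, it follows that a zero-cycle on
$B$ is determined in $CH_0(B)\otimes\Q$ by its degree. So if $g=\dim B$ and
$\theta$ is a symmetric ample divisor class on $B$, then $[0]=c\,\theta^g$
with $c=1/\deg(\theta^g)$.

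The graph of $f$ is the fibre over $0$ of the smooth homomorphism
$\varphi_f:A\times B\to B$, $(x,y)\mapsto y-f(x)$. Its class is therefore
\[
\varphi_f^*[0]=c\,(\varphi_f^*\theta)^g .
\]
By the theorem of the cube \cite[\S6]{mumford},
$\varphi\mapsto\varphi^*\theta$ is a quadratic map from $\Hom(A\times B,B)$
to $\Pic(A\times B)\otimes\Q$. As $\varphi_f$ is an affine function of $f$,
the lemma follows.
\end{proof}

Evaluating this polynomial defines $f^*:h(B)\to h(A)$ for every
$f\in\Hom(A,B)\otimes K$. For $f\in\End(A)\otimes K$, let $f_*=\tp(f^*)$ be
the transposed correspondence. We have
\begin{gather}
1^*=1,\qquad (f\circ f')^*=f'^*\circ f^*,\qquad
(f\times f')^*=f^*\otimes f'^*,\label{e1}\\
H(f^*)=\textstyle\bigwedge^*H^1(f),\label{e2}\\
f_*\circ f^*=\det H^1(f)\cdot 1_{h(A)}\qquad(f\in\End(A)\otimes K),\label{e3}
\end{gather}
where composition, product and $H^1$ are extended $K$-linearly. Indeed, these
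are identities between polynomials, so it is enough to know them for genuine
homomorphisms. There they are standard; \eqref{e3} is the projection formula
together with $\deg f=\det H^1(f)$ \cite[\S19, th.~4]{mumford}.

\begin{prop}\label{key}
Let $A$ be an abelian variety of dimension $g$ over $k$, and
$S=\{1,\dots,2g\}$. There is a decomposition
$h(A)=\bigoplus_{I\subset S}h_I$ in $\sA_K$ such that
\[
h_I\otimes h_{S-I}\simeq L^g\qquad\text{for all }I.
\]
In particular, every $h_I$ is invertible.
\end{prop}

\begin{proof}
Choose a basis $v_1,\dots,v_{2g}$ of $H^1(\bar A,K)$ consisting of
eigenvectors of $F$. By Theorem~\ref{tate}, the elements of
$\End(A)\otimes K$ which are diagonal in this basis form a subalgebra
$T=K^{2g}$, with $t=(t_1,\dots,t_{2g})$ acting on $v_i$ by $t_i$. We proceed
in three steps.

1) \emph{The decomposition.} By Lemma~\ref{poly} we may write, as a finite
sum,
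\[
t^*=\sum_{\chi\in\N^{2g}}t^\chi\,\pi_\chi\qquad
(t\in T,\ \pi_\chi\in\End(h(A))).
\]
Comparing coefficients in $(st)^*=t^*s^*$, and using $1^*=1$, we see that the
$\pi_\chi$ are orthogonal idempotents with sum $1$. Composing \eqref{e3} on
the right with $\pi_\chi$ gives
\begin{equation}\label{e4}
\sum_\psi t^{\psi+\chi}\ \tp\pi_\psi\circ\pi_\chi=t_1\cdots t_{2g}\,\pi_\chi .
\end{equation}
If some $\chi_i\ge2$, the monomial $t_1\cdots t_{2g}$ does not occur on the
left, so $\pi_\chi=0$. The remaining $\chi$ are the indicator functions of
the subsets $I\subset S$, and we write $\pi_I$ for $\pi_\chi$ and $h_I$ for
its image. Thus $h(A)=\bigoplus h_I$, and $t^*$ acts on $h_I$ by
$t^I=\prod_{i\in I}t_i$. By \eqref{e2}, $H(h_I)$ is the line spanned by
$\bigwedge_{i\in I}v_i$.

2) \emph{The identity of $h_S$ factors through $L^g$.} For $I=S$, the
coefficient of $t_1\cdots t_{2g}$ in \eqref{e4} gives
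$\pi_S=\tp\pi_\emptyset\circ\pi_S$. Setting $t=0$ in the definition of the
$\pi_\chi$ gives $\pi_\emptyset=0^*$. Hence $\tp\pi_\emptyset$ is the
push-forward by the zero map $A\to\operatorname{Spec}k\to A$, which is a
composite $h(A)\to L^g\to h(A)$.

3) \emph{For $J=S-I$, the identity of $h_I\otimes h_J$ factors through
$h_S$.} Let $e,e'\in T$ be the indicator functions of $I$ and $J$. They are
orthogonal idempotents. Consider
\[
\iota=\begin{pmatrix}e\\e'\end{pmatrix}\in\Hom(A,A\times A)\otimes K,\qquad
\sigma=\begin{pmatrix}e&e'\end{pmatrix}\in\Hom(A\times A,A)\otimes K.
\]
Then $\iota\circ\sigma=e\times e'$, and $\iota\circ t=(t\times t)\circ\iota$
for $t\in T$. By \eqref{e1},
\[
\sigma^*\circ\iota^*=e^*\otimes e'^*,\qquad
t^*\circ\iota^*=\iota^*\circ(t^*\otimes t^*).
\]
Let $\mu:h_I\otimes h_J\to h(A)$ be the restriction of $\iota^*$. Since
$e^I=e'^J=1$, the first formula says that $\sigma^*\circ\mu$ is the inclusion
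of $h_I\otimes h_J$ in $h(A)\otimes h(A)$. So $\mu$ has a left inverse. The
second formula says that $t^*\circ\mu=t^It^J\mu=t^S\mu$, whence
$\pi_S\circ\mu=\mu$. So $\mu$ factors through $h_S$, as required.

By 2) and 3), the identity of $h_I\otimes h_J$ factors through $L^g$. This
motive is nonzero, since its cohomology is a line by 1). It is therefore
isomorphic to $L^g$ (Remark~\ref{inv}).
\end{proof}

\begin{rem}
The projectors of step 1) refine those of Deninger and Murre \cite{dm}, which
correspond to scalar $t$. Polynomiality in $t$, and the use of \eqref{e3} to
bound the exponents, appear in Moonen's work \cite[\S\S2--4]{moonen}, where
the former is deduced from \cite{dm} and \cite{kunnemann}. Writing graphs as
polynomials in divisor classes is a familiar device; see \cite{milne99} for
its cohomological form.
\end{rem}

\section{Rational equivalence and numerical equivalence}\label{s2}

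Say that an object of $\sA_K$ is \emph{split} if it is a finite direct sum of
invertible objects. The next lemma is a case of the Krull--Schmidt theorem;
we include the usual proof.

\begin{lemma}\label{ks}
If $M\oplus M'$ is split, so are $M$ and $M'$.
\end{lemma}

\begin{proof}
We use induction on the number of invertible summands, the case of none
being trivial. Write $M\oplus M'=P\oplus N$, where $P$ is invertible and $N$
has one summand fewer. The composites $P\to M\to P$ and $P\to M'\to P$ add up
to $1$ in the field $\End(P)$. By symmetry we may suppose that the first is
an isomorphism. Then $u:P\to M$ has a left inverse, so $M=u(P)\oplus M_1$.
Moreover $u(P)$ projects isomorphically onto $P$, so it is a complement to
$N$. Hence $N\simeq(M\oplus M')/u(P)\simeq M_1\oplus M'$, and the induction
hypothesis applies.
\end{proof}

\begin{thm}\label{split}
Every motive of abelian type becomes split in $\sA_K$.
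\end{thm}

\begin{proof}
Split objects are closed under sums, tensor products and duals, and under
direct summands by Lemma~\ref{ks}. Motives of abelian varieties are split by
Proposition~\ref{key}. Artin motives with coefficients in $K$ form a tensor
category equivalent to that of finite-dimensional $K$-representations of $G$
with open kernel \cite[4.1.6]{andre}. As $G$ is commutative, such a
representation is a sum of characters, so Artin motives are split as well.
\end{proof}

By Remark~\ref{inv}, Frobenius acts on an invertible motive by a scalar. The
Tate conjecture enters only in the following lemma.

\begin{lemma}\label{lef}
Let $X\in B_\tate(k)$ have pure dimension $d$, and let $P$ be an invertible
direct summand of $h(X)$ in $\sA_K$. If $F_P=q^n$, then $P\simeq L^n$.
\end{lemma}

\begin{proof}
Let $i:P\to h(X)$ and $\rho:h(X)\to P$ satisfy $\rho i=1$. Identify $H(P)$
with a line $Kv\subset H^*(\bar X,K)$. We have $Fv=q^nv$. By the Riemann
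hypothesis \cite{deligne}, the eigenvalues of $F$ on $H^j(\bar X,K)$ have
complex absolute value $q^{j/2}$; so $v$ has degree $2n$. Since \eqref{cl} is
onto, $v$ is the class of a cycle $a:L^n\to h(X)$.

By Poincar\'e duality there is $w\in H^{2d-2n}(\bar X,K)$ such that
$H(\rho)x=\langle x,w\rangle v$ for all $x\in H^{2n}(\bar X,K)$. In
particular $\langle v,w\rangle=1$. As $\rho$ commutes with Frobenius,
$\langle Fx,w\rangle=q^n\langle x,w\rangle$. Comparing with
$\langle Fx,Fw\rangle=q^d\langle x,w\rangle$ gives $Fw=q^{d-n}w$. So $w$ is
the class of a cycle $b:h(X)\to L^n$.

The composite $L^n\xrightarrow{\rho a}P\xrightarrow{bi}L^n$ is a scalar, and
on cohomology it equals $\langle v,w\rangle=1$. By Remark~\ref{inv},
$P\simeq L^n$.
\end{proof}

\begin{thm}\label{main}
Let $X\in B_\tate(k)$ and $n\in\Z$. Every numerically trivial element of
$CH^n(X)\otimes\Q$ is zero.
\end{thm}

\begin{proof}
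We may assume that $X$ is connected, of dimension $d$. By
Theorem~\ref{split} and Lemma~\ref{lef},
\begin{equation}\label{e5}
h(X)\simeq(L^n)^{\oplus r}\oplus\bigoplus_jP_j\qquad\text{in }\sA_K,
\end{equation}
where Frobenius acts on $P_j$ by a scalar $\alpha_j\ne q^n$. Any
$f:L^n\to P_j$ satisfies $\alpha_jf=F_{P_j}f=fF_{L^n}=q^nf$, so is zero.
Hence, if $b_1,\dots,b_r:h(X)\to L^n$ are the projections in \eqref{e5}, the
map
\[
CH^n(X)\otimes K=\Hom(L^n,h(X))\to K^r,\qquad
z\mapsto(b_1\circ z,\dots,b_r\circ z)
\]
is bijective. Now $b_m\circ z$ is the intersection number of $z$ with
$b_m\in CH^{d-n}(X)\otimes K$. So a numerically trivial
$z\in CH^n(X)\otimes\Q$ vanishes in $CH^n(X)\otimes K$, and therefore in
$CH^n(X)\otimes\Q$.
\end{proof}

\begin{rem}
For a given $n$, the Tate conjecture was used only on $X$ itself, and only in
codimensions $n$ and $d-n$. Nothing is assumed about the abelian varieties
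from which $h(X)$ is built. The statement for correspondences in
\cite[th.~1.8]{kahn}, where $X\times X'\in B_\tate(k)$, is
Theorem~\ref{main} applied to $X\times X'$.
\end{rem}

\section{A first application}\label{s3}

The decomposition \eqref{e5} also gives \cite[cor.~2.1]{kahn} at once.

\begin{cor}
Let $X\in B_\tate(k)$. For every $n$, the map \eqref{cl} is bijective, and
$\dim_\Q CH^n(X)\otimes\Q$ is the order of the pole of $\zeta(X,s)$ at $s=n$.
\end{cor}

\begin{proof}
We may assume $X$ connected. The map \eqref{cl} is onto by hypothesis. It is
injective because the intersection numbers $b_m\circ z$ depend only on the
cohomology class of $z$. By \eqref{e5}, $q^n$ occurs exactly $r$ times as an
eigenvalue of $F$ on $H^*(\bar X,K)$, always in degree $2n$. By the trace
formula, $\zeta(X,s)$ has a pole of order $r$ at $s=n$, and we have seen that
$r=\dim_K CH^n(X)\otimes K$.
\end{proof}

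\end{document}
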